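# The structure theorem for compact Vaisman manifolds, without Hodge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ornea and Verbitsky stated in 2003 that every compact Vaisman manifold is the mapping torus of a Sasakian automorphism. For the given metric this is false, as they acknowledged in 2016. It holds exactly when the Lee form has cyclic period group, and it always holds after an arbitrarily small change of metric on the same complex manifold. The known proofs of the latter fact use the structure of harmonic one-forms on Vaisman manifolds. We give a short proof that replaces this theory by one average and one application of Stokes' theorem. The same argument describes the unchanged metric in all cases, as a mapping torus twisted by a closed one-form.

## 1. Statement and previous work

### Conventions

Throughout, $(M,J,g)$ is a compact connected Hermitian manifold of complex dimension $n\ge2$, and $\omega=g(J\cdot,\cdot)$. For a one-form $\alpha$, put $\alpha^c=-\alpha\circ J$. Thus $\alpha$ is dual to a vector field $W$ if and only if $\iota_W\omega=\alpha^c$.

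The metric is *Vaisman* if $d\omega=\lambda\wedge\omega$ for a nonzero parallel one-form $\lambda$. We multiply $g$ by the constant that makes $|\lambda|=2$, and put $\theta=-\lambda/2$. Then
$$d\omega=-2\theta\wedge\omega,\qquad \nabla\theta=0,\qquad|\theta|=1. \tag{1}$$
The first equation says that $e^{2t}g$ is Kähler wherever $\theta=dt$. Since $n\geq2$, it determines $\theta$.

We call $\theta$ the *Lee form*, $V=\theta^\sharp$ the *Lee field*, and the flow $\psi_t$ of $V$ the *Lee flow*. A closed one-form has *cyclic periods* if its integrals over loops form a cyclic subgroup of $\mathbb R$. For $\theta$, this condition is usually called "LCK rank one".

A *Sasakian structure* on $(X,h)$ is a dilation-invariant complex structure on the cone $X\times\mathbb R_{>0}$ for which $dr^2+r^2h$ is Kähler. Putting $r=e^t$, it is a translation-invariant complex structure on $X\times\mathbb R$ for which $e^{2t}(h+dt^2)$ is Kähler. An *automorphism* is an isometry $\varphi$ of $X$ such that $\varphi\times\mathrm{id}$ is holomorphic. For $q=e^\ell>1$, the mapping torus
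$$M_{\varphi,q}=(X\times\mathbb R,\ h+dt^2)\big/\,(x,t)\sim(\varphi(x),t+\ell)$$
is Vaisman, with Lee form $dt$.

This construction can be twisted by a closed $\varphi$-invariant one-form $\beta$ on $X$. Locally write $\beta=db$, and pull back the Hermitian structure of $X\times\mathbb R$ by $(x,t)\mapsto(x,t+b(x))$. By translation invariance, the result does not depend on the choice of $b$. It descends to the same quotient and gives a Vaisman manifold $M_{\varphi,q,\beta}$, with metric $h+(dt+\beta)^2$ and Lee form $dt+\beta$. Taking $\beta=0$ recovers $M_{\varphi,q}$.

### The theorem

**Theorem.** *Let $(M,J,g)$ be a compact Vaisman manifold, and let $G$ be its group of holomorphic isometries.*

**(a)** *Suppose $\theta$ has cyclic periods. Then there is a canonical Riemannian submersion $p:M\to S^1$. Its fibres are connected and carry natural, mutually isomorphic Sasakian structures. Each fibre has a natural automorphism $\varphi$ such that $M$ is holomorphically isometric to $M_{\varphi,q}$. The construction is functorial in both directions.*

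**(b)** *In all cases, $g$ is a $C^\infty$ limit of $G$-invariant Vaisman metrics on $(M,J)$ that have the same Lee field as $g$ and satisfy the hypothesis of* (a). *In particular, $(M,J)$ is biholomorphic to some $M_{\varphi,q}$.*

**(c)** *In all cases, $(M,J,g)$ itself is holomorphically isometric to some $M_{\varphi,q,\beta}$, with $X$ compact and connected.*

**(d)** *If $\theta$ does not have cyclic periods, then $(M,J,g)$ is neither isometric nor holomorphically conformal to any $M_{\varphi,q}$. This happens in every dimension $n\ge2$.*

The Structure Theorem of [OV03] asserts the conclusion of (a) without its hypothesis. **As a statement about the given metric, or its conformal class, it is false**, by (d). Part (a) proves it for every metric for which it is true. Parts (b) and (c) apply to all compact Vaisman manifolds. When the periods are not cyclic, their fibrations depend on a choice.

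### What was known

The failure of the 2003 statement, including its failure on Kodaira surfaces, is due to Ornea and Verbitsky [OV16, §3.2]. Part (a) is the valid part of [OV03]. The corrected structure theorem consists of (a) and the density statement in (b), and the difficulty lies in the density statement. I know of two routes to it.

1. The proof in [OV16] adds a harmonic form to the Lee form; see also [OV24, §8.4]. It uses Tsukada's decomposition of harmonic forms, transverse Hodge theory, the oddness of $b_1$, and the Kamishima–Ornea criterion [KO] for a metric to be conformal to a Vaisman metric.

2. The simpler route uses Tsukada's deformations, as presented by Madani, Moroianu and Pilca [MMP21, §3]. They check the Vaisman condition directly. The inputs are the Hodge theorem and the decomposition $\mathcal H^1=\mathbb R\theta\oplus\mathcal H^1_0$ of harmonic one-forms, where $\mathcal H^1_0$ is $J$-invariant and pointwise orthogonal to $\theta$ and $\theta^c$ [MMP17, Lemma 5.2]. This route also yields Tsukada's description of all Lee classes [Ts], which the structure theorem does not need.

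### What is new

The contribution is a simpler proof. To deform the metric, one needs only a closed form $\alpha$ near $\theta$ with $\alpha(V)=1$ and $\alpha(JV)=0$. It need not be harmonic, and $(\alpha-\theta)^c$ need not be closed. Lemma 2 produces such forms directly. This removes the Hodge theorem, the harmonic decomposition and the other theorems listed above.

Beyond basic differential geometry and de Rham cohomology, we quote one classical fact: *the isometry group of a compact Riemannian manifold is a compact Lie group acting smoothly* [MS].

Several ingredients are borrowed. Rational approximation of closed forms is Tischler's idea [Ti]. Averaging is a standard tool in the subject; for example, [MMP21, §4] averages Lee forms already obtained by Hodge theory. The computation in the proof of (b) adapts the one in [MMP21, §3].

Lemma 3 extends the usual argument for (a), so that (c) needs no further work. I do not claim priority for the statement of (c). It is closely related to the deformations of [MMP21], and to the description of compact $S$-manifolds by Goertsches and Loiudice [GL].

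## 2. Proof of (a), (b) and (c)

We begin with standard identities (see [Va]), proved here for completeness.

**Lemma 1.** *The fields $V$ and $JV$ preserve $J$ and $g$, and*
$$\omega=\theta\wedge\theta^c+\tfrac12\,d\theta^c. \tag{2}$$
*Every closed one-form $\alpha$ satisfies*
$$\int_M\alpha(JV)\,\omega^n=0. \tag{3}$$

*Proof.* Locally write $\theta=dt$. The Levi-Civita connection of the Kähler metric $e^{2t}g$ is
$$D_uw=\nabla_uw+\theta(u)w+\theta(w)u-g(u,w)V.$$
Hence $DV=\mathrm{Id}$ and $D(JV)=J$. Both endomorphisms commute with $J$, so both fields preserve $J$.

The field $V$ is $\nabla$-parallel, so it preserves $g$. The field $JV$ preserves $e^{2t}g$ because $J$ is skew. It also preserves $t$, and therefore $g$.

Cartan's formula now gives (2):
$$0=\mathcal L_V\omega=d\theta^c-2\omega+2\theta\wedge\theta^c.$$

Finally, contract the identity $\alpha\wedge\omega^n=0$ with $JV$. Using $\iota_{JV}\omega=-\theta$ and (1), we get
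$$\alpha(JV)\,\omega^n=-n\,\alpha\wedge\theta\wedge\omega^{n-1}=-\frac{n}{2(n-1)}\,d(\alpha\wedge\omega^{n-1}).$$
Stokes' theorem gives (3). ∎

**Lemma 2 (averaging).** *The form $\theta$ is a $C^\infty$ limit of closed $G$-invariant one-forms $\alpha$ with cyclic periods such that $\alpha(V)=1$ and $\alpha(JV)=0$.*

*Proof.* The group $G$ is closed in the isometry group, so it is a compact Lie group. It preserves $\theta$, and by Lemma 1 it contains the flows of $V$ and $JV$.

Write $[\theta]=\sum_{i=1}^k c_i[\alpha_i]$, where $c_i\in\mathbb R$ and the $\alpha_i$ are closed forms with rational periods. Average with the Haar probability measure:
$$\bar\alpha_i=\int_G\gamma^*\alpha_i\,d\gamma.$$
The class $[\gamma^*\alpha_i]$ is rational and depends only on the component of $\gamma$ in $G$. So $[\bar\alpha_i]$ is the arithmetic mean of finitely many rational classes, and is rational. Since $\theta$ is invariant, we still have $[\theta]=\sum c_i[\bar\alpha_i]$.

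For rational numbers $r_i$, put
$$\sigma=\theta+\sum(r_i-c_i)\,\bar\alpha_i.$$
This form is closed and $G$-invariant, and it tends to $\theta$ as $r_i\to c_i$. Its class is $\sum r_i[\bar\alpha_i]$, so its periods form a finitely generated subgroup of $\mathbb Q$, which is cyclic.

For $W=V$ and $W=JV$ we have $d(\sigma(W))=\mathcal L_W\sigma=0$, so $\sigma(W)$ is constant. The constant $\sigma(JV)$ vanishes by (3), and the constant $\sigma(V)$ tends to $1$. Take $\alpha=\sigma/\sigma(V)$. ∎

Now let $\alpha$ be any closed one-form with cyclic periods and $\alpha(V)=1$. It has no zeros, so it is not exact, and its period group is $\ell\mathbb Z$ for a unique $\ell>0$. Integrating $\alpha$ gives a submersion
$$p:M\to\mathbb R/\ell\mathbb Z,\qquad dp=\alpha,\qquad p\circ\psi_t=p+t. \tag{4}$$

**Lemma 3 (cutting along a fibre).** *Let $X$ be a fibre of $p$, and put*
$$h=(g-\theta^2)|_X,\qquad\beta=\theta|_X,\qquad\varphi=\psi_{-\ell}|_X.$$
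*Then $(X,h)$ is a compact connected Sasakian manifold, and $\varphi$ is an automorphism preserving $\beta$. The map $\Psi_X(x,t)=\psi_t(x)$ induces a holomorphic isometry $M_{\varphi,e^\ell,\beta}\to M$.*

*Proof.* By (4), $\Psi=\Psi_X:X\times\mathbb R\to M$ is a surjective local diffeomorphism. Its fibres are the orbits of the group generated by
$$T(x,t)=(\varphi(x),t+\ell).$$
So $M=(X\times\mathbb R)/\langle T\rangle$, and $\Psi^*\alpha=dt$. Since $M$ is connected, $\varphi$ permutes the components of $X$ cyclically. If there are $m$ components, the periods of $\alpha$ lie in $m\ell\mathbb Z$. Hence $m=1$.

The Lee flow preserves $J$, $g$ and $\theta$, and $V$ spans the kernel of the semidefinite form $g-\theta^2$. Therefore $h$ is a metric, $\varphi$ preserves $h$ and $\beta$, the complex structure $\Psi^*J$ is translation invariant, and
$$\Psi^*\theta=dt+\beta,\qquad\Psi^*g=h+(dt+\beta)^2.$$

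Over a ball $U\subset X$, write $\beta=db$ and replace $t$ by the coordinate $s=t+b(x)$. Then $\Psi^*\theta=ds$, so $e^{2s}(h+ds^2)$ is Kähler by (1). This is a Sasakian structure on $(U,h)$. Adding a constant to $b$ does not change it, so these structures glue to one on $X$.

Use $b$ on $U$ and $b\circ\varphi^{-1}$ on $\varphi(U)$. The holomorphic map $T$ then reads $(x,s)\mapsto(\varphi(x),s+\ell)$, so $\varphi$ is a Sasakian automorphism. By construction, the quotient is $M_{\varphi,e^\ell,\beta}$. ∎

**Proof of (a).** Apply Lemma 3 with $\alpha=\theta$. Then $\beta=0$ and $h$ is the induced metric. The map $p$ is a Riemannian submersion because $|dp|=1$. It is canonical, being the projection onto the leaf space of $\ker\theta$.

A holomorphic isometry $F$ between two such manifolds preserves the Lee forms and Lee flows. It therefore maps fibres to fibres, and
$$\Psi_{F(X)}\circ(F|_X\times\mathrm{id})=F\circ\Psi_X.$$
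So $F|_X$ is a Sasakian isomorphism intertwining the automorphisms $\varphi$. Taking $F=\psi_t$ shows that all fibres are isomorphic. Conversely, if a Sasakian isomorphism $f$ intertwines two automorphisms, then $f\times\mathrm{id}$ induces a holomorphic isometry of their mapping tori with the same $q$. ∎

**Proof of (b).** Take $\alpha$ from Lemma 2 and define
$$\omega'=\alpha\wedge\alpha^c+\tfrac12\,d\alpha^c.$$
Where $\alpha=dt$, we have
$$e^{2t}\omega'=\tfrac14\,d\big((de^{2t})^c\big)=\tfrac i2\,\partial\bar\partial e^{2t}.$$
So $\omega'$ has type $(1,1)$ and $d\omega'=-2\alpha\wedge\omega'$. By (2), $\omega'\to\omega$ in $C^\infty$ as $\alpha\to\theta$. For $\alpha$ close to $\theta$, the form $\omega'$ therefore defines a Hermitian metric $g'$. This metric is $G$-invariant because $\alpha$ and $J$ are. In particular, $V$ is Killing for $g'$.

Since $\alpha^c(V)=0$ and $\mathcal L_V\alpha^c=0$, Cartan's formula gives $\iota_Vd\alpha^c=0$. Hence $\iota_V\omega'=\alpha^c$, which says that $\alpha$ is $g'$-dual to $V$.

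The $g'$-covariant derivative of $\alpha$ is skew because $V$ is Killing, and symmetric because $\alpha$ is closed. So it vanishes. Also $|\alpha|_{g'}^2=\alpha(V)=1$. Thus $g'$ is Vaisman with Lee field $V$, and its Lee form $\alpha$ has cyclic periods. ∎

**Proof of (c).** Apply Lemma 3 to any form $\alpha$ from Lemma 2, keeping the metric $g$. ∎

## 3. The hypothesis in (a) is necessary

This section proves (d). It is not used in Section 2.

**Conformal equivalence.** The periods of the Lee form $dt$ of $M_{\varphi,q}$ lie in $(\log q)\mathbb Z$. A conformal change of metric changes the form $\theta$ in $d\omega=-2\theta\wedge\omega$ by an exact form. So if $M$ is holomorphically conformal to $M_{\varphi,q}$, then $\theta$ has cyclic periods.

**Isometry.** Suppose $M$ is merely isometric to some $M_{\varphi,q}$. Then it carries a nonzero parallel one-form $\tau$ with cyclic periods. It suffices to show that $\tau$ is a constant multiple of $\theta$.

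Since $JV$ is Killing, the form $d(\tau(JV))=\mathcal L_{JV}\tau$ is parallel. It vanishes at a maximum of $\tau(JV)$, hence everywhere. So $\tau(JV)$ is constant, and it is zero by (3). Equivalently, $\theta^c(W)=0$ for $W=\tau^\sharp$.

Differentiate this identity. Since $JV$ is Killing, $\nabla\theta^c=\frac12d\theta^c$, and we obtain $\iota_Wd\theta^c=0$. Now (2) gives $\iota_W\omega=\theta(W)\theta^c$, that is, $W=\theta(W)V$. The factor $\theta(W)$ is constant because $\theta$ and $W$ are parallel.

**Examples.** Use coordinates $(x,y,z,t)$ on $\mathbb R^{n-1}\times\mathbb R^{n-1}\times\mathbb R\times\mathbb R$, and put
$$\eta=dz+2\sum x_j\,dy_j,\qquad g=dt^2+\eta^2+\sum(dx_j^2+dy_j^2).$$
Declare $dt+i\eta$ and the $dx_j+i\,dy_j$ to be of type $(1,0)$. Their differentials have no $(0,2)$ part, so this defines an integrable complex structure. We have
$$\omega=dt\wedge\eta+\sum dx_j\wedge dy_j,\qquad d\omega=-2\,dt\wedge\omega.$$
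The unit form $dt$ is parallel because $g$ is a product metric. So (1) holds with $\theta=dt$.

The maps
$$(x,y,z,t)\longmapsto\big(x+a,\ y+b,\ z-2\,a\cdot y+c,\ t+\sqrt2\,a_1+m\big),$$
with $a,b\in\mathbb Z^{n-1}$ and $c,m\in\mathbb Z$, form a group preserving $dx_j$, $dy_j$, $\eta$ and $dt$. It acts freely and properly discontinuously, with fundamental domain $[0,1)^{2n}$. The quotient is a compact Vaisman manifold; for $n=2$ it is a Kodaira surface. The period group of its Lee form is $\mathbb Z+\sqrt2\,\mathbb Z$, which is not cyclic. This proves (d). ∎

**Remark.** These examples show where the argument of [OV03] fails; compare [OV16, §3.2]. Here the Lee flow is a circle action. Its lifts to the smallest cover on which $\theta$ is exact form a group $\mathbb R\times\mathbb Z$, whose element $(u,k)$ shifts $t$ by $u+\sqrt2\,k$. The 2003 proof asserts that this homomorphism to $\mathbb R$ is proper, but its kernel is not compact.
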